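# Spin-wave pairing of holes in the $t$-$J$ model: the exact weak-coupling gap and a transition from $d$-wave to $p$-wave at low doping

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the BCS problem for holes interacting by long-range spin-wave exchange, with controlled errors at weak coupling. The prefactor of the $d$-wave gap is found in closed form for any mass anisotropy. The same exchange also produces a nodeless $p$-wave gap, even if the contact interaction is repulsive. We determine the global minimum of the BCS energy: as doping decreases it changes from $d$-wave to $d+ip$ and then to $p$-wave. For pure spin-wave exchange, at every coupling for which the Néel state is stable against the spiral, there is no "collapse" in the $d$-wave channel, and $d$-wave pairing loses in the dilute limit.

## I. Introduction

Flambaum, Kuchiev and Sushkov (FKS) [1] found that spin-wave exchange pairs the holes of a doped antiferromagnet with the gap

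$$\Delta=C\mu\,e^{-1/(\Lambda g)}\sin\varphi .\tag{1}$$

Here $\mu$ is the chemical potential, $g$ is the coupling, and $\varphi$ is the angle on a hole pocket. The factor $\Lambda$ describes the "collapse" in the $1/r^2$ potential. Their derivation has logarithmic accuracy and leaves $C$ undetermined. They also concluded that no nodeless solution exists.

Numerical work supported $d$-wave pairing [2]. Sushkov and Kotov [3] stressed that the Néel background is unstable against a spiral at the couplings used in Refs. [1,2]. Sushkov [4] identified a regime of the extended $t$-$J$ model in which the background is stable and the coupling is weak. There too $C$ is undetermined, and a nodeless $p$-wave state appears only for an attractive contact interaction. Calculations for the Hubbard model in the random phase approximation have found a $p$-wave state [5], but also repulsive transverse fluctuations within a pocket [6].

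Two isolated holes, on the other hand, are known to have shallow bound states with a nodeless angular function [7,8]. We show how this attraction enters the many-hole problem.

Let $a\ge1$ be the mass ratio, and put

$$s=\sqrt a,\qquad \kappa=\frac{s-1}{s+1},\qquad \omega^2=\frac{2}{1-\kappa^2}.$$

Our results are as follows.

1) As $g\to0$, the $d$-wave gap is $C(a)\mu e^{-1/g}\sin\varphi$, with

$$C(a)=4\exp\left[\frac s2-1+\frac1{2\kappa^2}+\frac{1-\kappa^4}{2\kappa^4}\ln(1-\kappa^2)\right].\tag{2}$$

This includes the effect of $\Lambda$. It gives $C(1)=4e^{-3/4}\approx1.89$ and $C(7)\approx4.6$, and it grows like $e^{\sqrt a/2}$ at large anisotropy.

2) The nodeless channel has the effective attraction $g\lambda(x)$, where

$$\lambda(x)=\omega\tan(\omega x-\vartheta),\qquad x=g\ln\frac{Q}{p_F},\qquad \vartheta=\arctan\frac b\omega .\tag{3}$$

Here $Q$ is the ultraviolet cutoff and $gb$ is the bare repulsion in this channel. Keeping only the Fermi surface gives $\lambda(0)=-b$. Virtual scattering between $p_F$ and $Q$ changes the sign of $\lambda$.

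3) The two channels exchange order at $\lambda=1$, that is, at the hole concentration

$$\delta_*\propto Q^2e^{-2x_*/g},\qquad x_*=\frac{\vartheta+\arctan(1/\omega)}{\omega}.\tag{4}$$

We find the ground state on both sides of this point and in the mixed phase between them.

4) For pure spin-wave exchange, $d$-wave pairing loses in the dilute limit over the whole range of couplings in which the Néel state is stable.

Three ideas are borrowed. The reduction to an operator on the Fermi surface follows Hainzl and Seiringer [9] and its two-dimensional version [10]. Those theorems concern a fixed integrable potential and do not cover our case, in which $g\ln(Q/p_F)$ stays finite. The tangent in (3) is the kind of running coupling known from inverse-square potentials [11]. A mixed phase between two competing channels was found for a model $s+d$ interaction by Musaelian et al. [12].

Section II defines the problem and states the theorems. Section III reduces the gap equation to the Fermi surface. Section IV gives the critical temperatures and Section V the ground state. Section VI treats finite coupling. Section VII goes beyond the BCS equation and calculates the polarization correction to (2) by perturbation theory.

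## II. Interaction between the holes and statement of the results

Following Ref. [1], we consider pairing within one pocket, with dispersion $(\beta_1p_1^2+\beta_2p_2^2)/2$ and $a=\beta_1/\beta_2$. The static spin-wave exchange is $4f^2q_1^2/q^2$, where $\mathbf q=\mathbf p+\mathbf p'$ and $f$ is the hole–spin-wave coupling.

Rescale the momenta so that $\xi=p^2/2-\mu$ and $p_F^2=2\mu$. With the cutoff of Ref. [1], the interaction becomes $2\pi g\,v_Q(\mathbf q)$, where

$$v_Q(\mathbf q)=\frac{Q^2\,v(\theta)}{q^2+Q^2},\qquad v(\theta)=b+2\sum_{n\ge1}\kappa^{n-1}\cos2n\theta ,\tag{5}$$

$$g=\frac{s\,\eta}{(s+1)^2},\qquad \eta=\frac{2f^2}{\pi\sqrt{\beta_1\beta_2}} .$$

Here $\theta$ is the polar angle of $\mathbf q$. Pure exchange corresponds to $b=b_0=(s+1)/s$, for which

$$gv=\frac{\eta\cos^2\theta}{\cos^2\theta+a\sin^2\theta}.$$

Other values of $b$ describe an added contact interaction. The Stoner criterion for stability of the Néel state is $\eta<1$ [3,4].

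Brackets denote angular averages, so $\langle v\rangle=b$ and $\langle v^2\rangle=b^2+\omega^2$. An unmarked integral means $\int d^2p/2\pi$. Define

$$\hat V\psi(\mathbf p)=g\int v_Q(\mathbf p+\mathbf p')\psi(\mathbf p').$$

For a complex pair amplitude $\psi_{\mathbf p}=u_{\mathbf p}v_{\mathbf p}$ with $|\psi|\le1/2$, the BCS energy relative to the normal state is proportional to

$$\mathcal E(\psi)=\int|\xi|\left(1-\sqrt{1-4|\psi|^2}\right)+(\psi,\hat V\psi).\tag{6}$$

The first term is convex and at least $\int2|\xi||\psi|^2$. The second comes from a square-integrable potential and is form-compact relative to $p^2$. A minimizer therefore exists. It satisfies the gap equation

$$\Delta=-\hat V\psi,\qquad \psi=\frac{\Delta}{2E},\qquad E=\sqrt{\xi^2+|\Delta|^2}.\tag{7}$$

Let sector 0 contain the functions even in $p_1$ and $p_2$. Let sector 1 contain those even in $p_1$ and odd in $p_2$. In the full Brillouin zone, sector 0 is $p$-wave and sector 1 is $d$- or $g$-wave [1,4]. A single pocket does not distinguish the last two, and we call sector 1 $d$-wave.

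Put $K_T=2\xi\coth(\xi/2T)$. The critical temperature $T_j$ is the supremum of the $T$ for which $K_T+\hat V$ has negative spectrum in sector $j$. We write $D_j=\pi e^{-\gamma_E}T_j$, where $\gamma_E$ is Euler's constant. The first pole of (3) is at $x_b=(\vartheta+\pi/2)/\omega$.

**Theorem 1.** Fix $a\ge1$, a real $b$, and $0<\bar x<x_b$. As $g\to0$, the following hold uniformly for $1/g\le Q/p_F\le e^{\bar x/g}$.

(i) $D_1=2\mu\exp[-1/g+c+O(g)]$, where

$$c=\tfrac12\left[s-1+\kappa^{-2}+(\kappa^{-4}-1)\ln(1-\kappa^2)\right].\tag{8}$$

At $a=1$ this is understood as the limit $c=-1/4$.

(ii) If $\lambda(x)$ is bounded below by a positive constant, then $\ln(2\mu/D_0)=1/(g\lambda)+O(1)$. If $\lambda(x)\le1/2$, then $D_0\le2\mu e^{-3/(2g)}$.

(iii) Every global minimizer of (6) has on the Fermi surface, up to a constant phase and uniformly in $\varphi$, the gap

$$\Delta(\varphi)=D\left[1-\rho\pm2i\sqrt\rho\,\sin\varphi+o(1)\right].\tag{9}$$

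Here $D=\max(D_0,e^{-1/2}D_1)$, and $\rho$ is the point of $[0,1]$ nearest to $2\ln(D_1/D_0)$.

**Theorem 2.** Let $b=b_0$ and $0<\eta<1$, with any $a\ge1$ and $Q>0$. Then

$$T_1\le\frac{\eta\,\mu}{2(1-\eta)},\qquad T_0\ge\frac{\epsilon_0-2\mu}{4},\tag{10}$$

where $\epsilon_0>0$ does not depend on $\mu$. At every sufficiently small fixed hole concentration, no state odd in $p_2$ minimizes the BCS energy. This excludes all the solutions $\sin m\varphi$ of Ref. [1].

## III. Reduction of the BCS equation to the Fermi surface

In Sections III–V we set $p_F=1$. The sign $\lesssim$ hides constants depending only on $a,b,\bar x$. Let $\mathcal B$ be the space of functions with finite norm

$$\|\Delta\|=\sup_{\mathbf p}\,(1+p/Q)|\Delta(\mathbf p)|+\sup_{p,p'\le2}\frac{|\Delta(\mathbf p)-\Delta(\mathbf p')|}{|\mathbf p-\mathbf p'|^{1/2}} .$$

Write $\Delta_k$ for the restriction of $\Delta$ to the circle $p=k$, and $\Delta_F$ for its restriction to the Fermi surface. For a function $\chi$ of the unit vector $\mathbf n'$, define

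$$S_k\chi(\mathbf p)=\langle v_Q(\mathbf p+k\mathbf n')\chi(\mathbf n')\rangle,\qquad S=S_1 .$$

The part of the gap equation that remains after subtracting the Cooper logarithm is

$$M\Delta=\int_0^\infty\frac{S_k\Delta_k-\sigma(k)S\Delta_F}{|k^2-1|}\,k\,dk ,$$

where $\sigma=1$ for $k^2<2$ and $\sigma=0$ otherwise.

The operator $M$ still contains $\ln Q$. To isolate this logarithm, let $t=g\ln k$ and define

$$M_0\Delta(\mathbf p)=I_1(t_p)+v_Q(\mathbf p)I_2(t_p),$$

$$I_1(t)=\int_t^x\langle v\Delta_k\rangle\,dt',\qquad I_2(t)=\int_0^t\langle\Delta_k\rangle\,dt'.$$

In the integrands $k=e^{t'/g}$, and $t_p$ is the point of $[0,x]$ nearest to $g\ln p$. Note that $M_0$ annihilates functions odd under $\mathbf p\to-\mathbf p$.

**Lemma 1.** Let $Q\ge4$. Then $S$ is uniformly bounded from $L^2$ of the circle to $\mathcal B$, and $\|gM-M_0\|\lesssim g$. For small $\|\Delta\|$ and small $T$, respectively,

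$$\hat V\frac{\Delta}{2E}=gS\left[\Delta_F\ln\frac1{|\Delta_F|}\right]+gM\Delta+O(\|\Delta\|^{5/4}),\tag{11}$$

$$\hat V\frac{\Delta}{K_T}=gL_TS\Delta_F+gM\Delta+O(T^{1/4}\|\Delta\|),\qquad L_T=\ln\frac{e^{\gamma_E}}{\pi T}.\tag{12}$$

The remainders are measured in $\mathcal B$. The proof is in the Appendix.

Now define

$$G=-g(1+gM)^{-1}S,\qquad \Gamma\chi=(G\chi)_F .$$

The operator $\Gamma$ is the effective attraction on the Fermi surface.

**Lemma 2.** For small $g$, $Q\ge4$ and $x\le\bar x$, we have $\|(1+gM)^{-1}\|\lesssim1$. If also $Q\ge1/g$, then $\Gamma=g\Gamma^{(0)}+O(g^2)$ as a map from $L^2$ to continuous functions. The operator $\Gamma^{(0)}$ is diagonal:

$$\Gamma^{(0)}1=\lambda(x),\quad \Gamma^{(0)}\sin m\varphi=\kappa^{m-1}\sin m\varphi,\quad \Gamma^{(0)}\cos m\varphi=-\kappa^{m-1}\cos m\varphi\tag{13}$$

for $m\ge1$.

*Proof.* The equation $(1+M_0)\Delta=h$ reads $\Delta=h-I_1-v_QI_2$. Put $\zeta=Q^2/(k^2+Q^2)$. Angular averaging gives

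$$I_1'=-\langle vh\rangle+bI_1+\zeta(b^2+\omega^2)I_2,\qquad I_2'=\langle h\rangle-I_1-\zeta bI_2,\tag{14}$$

with $I_2(0)=I_1(x)=0$. Since $\int_0^x(1-\zeta)\,dt\lesssim g$, we first set $\zeta=1$.

The homogeneous system then gives $I_2''=-\omega^2I_2$. The condition at $x$ becomes $I_2'(x)=-bI_2(x)$, so

$$I_2\propto\cos[\omega(x-t)-\vartheta].\tag{15}$$

At $t=0$ this is bounded away from zero for $0\le x\le\bar x$. The boundary value problem therefore has a uniformly bounded Green function. This remains true when $\zeta$ is restored, because the coefficients change by $O(g)$ in $L^1$. Hence $(1+M_0)^{-1}$ is bounded on $\mathcal B$. By Lemma 1, $(1+gM)^{-1}$ differs from it by $O(g)$.

Take $h=S\chi$. For $p\ge1$ we have $h=v_Q(\mathbf p)\langle\chi\rangle+O(\|\chi\|_2/p)$, and the error has integral $O(g)$ in $t$. Up to $O(g)$, the pair $(I_1,\ I_2-\langle\chi\rangle)$ therefore solves the homogeneous system. By (15), the logarithmic derivative of its second component at $t=0$ is $\lambda(x)$. Thus

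$$I_1(0)=(\lambda+b)\langle\chi\rangle+O(g\|\chi\|_2),$$

$$\Gamma\chi=-g(S\chi)_F+g(\lambda+b)\langle\chi\rangle+O(g^2\|\chi\|_2).$$

On the Fermi surface $2\theta=\varphi+\varphi'$, and the cutoff changes the kernel by $O(Q^{-2})$. Substituting (5) gives (13). ∎

## IV. Critical temperatures and the prefactor

### A. Relation between $T_j$ and $\Gamma$

By (13), the leading eigenvalue $\gamma_j$ of $\Gamma$ in sector $j$ is simple and isolated, provided in sector 0 that $\lambda$ is bounded below by a positive constant. It is real because $\Gamma$ is real, and

$$\gamma_0=g\lambda+O(g^2),\qquad \gamma_1=g+O(g^2).$$

A zero mode $\psi$ of $K_T+\hat V$ gives a function $\Delta=K_T\psi$ in $\mathcal B$, by (A3). According to (12), it satisfies

$$\Delta=L_TG\Delta_F+O(T^{1/4}\|\Delta\|).\tag{16}$$

Take $\tau=e^{-\varepsilon/g}$ with a small fixed $\varepsilon$. At $T=\tau$, the operator on the right of (16) has norm below $1/2$ for every coupling between $0$ and $(1+\varepsilon)g$. No eigenvalue crosses zero as the interaction is switched on. Consequently

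$$K_\tau+(1+\varepsilon)\hat V\ge0 .\tag{17}$$

Now lower $T$. The map $\Delta\mapsto L_TG\Delta_F$ has the same nonzero spectrum as $L_T\Gamma$. The remainder in (16) moves its leading eigenvalue by $O(T^{1/4})$. The first zero mode thus occurs at $L_T\gamma_j=1+O(T^{1/4})$. Since $K_T$ increases strictly with $T$, this temperature is $T_j$, and

$$\ln(1/D_j)=1/\gamma_j\tag{18}$$

up to an exponentially small error.

If $\lambda\le1/2$, then $\Gamma^{(0)}\le1/2$ in sector 0, and there is no zero mode for $gL_T\le3/2$. This proves part (ii).

### B. The prefactor

In sector 1 we have $M_0=0$, so $M$ is uniformly bounded and

$$\Gamma\chi=-g(S\chi)_F+g^2(MS\chi)_F+O(g^3).$$

First-order perturbation theory about $\sin\varphi$ gives $\gamma_1=g+cg^2+O(g^3)$, with

$$c=\int_0^\infty\frac{2\langle h_k^2\rangle-\sigma(k)}{|k^2-1|}\,k\,dk,\qquad h(\mathbf p)=\langle v(\mathbf p+\mathbf n')\sin\varphi'\rangle .\tag{19}$$

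We have removed the cutoff from $h$. It changes $h$ by $O(\min(k/Q^2,1/k))$ at large $k$, and changes $c$ by $O(1/Q)=O(g)$.

The function $h$ can be found exactly. Let $\mathbf p$ have polar coordinates $(k,\varphi)$, and put $w=e^{i(\varphi'-\varphi)}$. Then

$$e^{2i\theta}=e^{2i\varphi}\,\frac{k+w}{k+w^{-1}} .$$

Let $a_n^\pm$ be the coefficient of $w^{\pm1}$ in the Fourier series of the $n$-th power of this fraction. Equation (5) gives

$$h=\sum_{n\ge1}\kappa^{n-1}\left[a_n^-\sin(2n+1)\varphi-a_n^+\sin(2n-1)\varphi\right].$$

For $k<1$ the fraction equals $w(k+w)/(1+kw)$. The only nonzero coefficient is $a_1^+=k$. Inside the Fermi sea, therefore,

$$h=-p_2,\qquad \langle v(\mathbf p+\mathbf n')\cos\varphi'\rangle=p_1 ,\tag{20}$$

where the second identity follows in the same way. This region contributes $-1/2$ to (19).

For $k>1$, put $z=k^{-2}$ and $H_n(z)={}_2F_1(-n,n+1;2;z)$. Multiplying the two binomial series gives $a_n^+=nH_{n-1}/k$ and $a_n^-=-nH_n/k$. Hence

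$$h=-\frac1k\sum_{n\ge0}w_nH_n(z)\sin(2n+1)\varphi,$$

where $w_0=1$ and $w_n=n\kappa^{n-1}+(n+1)\kappa^n$.

The term $n=0$, together with the subtraction $\sigma$, contributes $(-\ln2+\ln2)/2=0$. For $n\ge1$ we use Legendre polynomials:

$$H_n=\frac{2(1-z)P_n'(1-2z)}{n(n+1)},\qquad \int_{-1}^1P_n'(y)^2\,dy=n(n+1).$$

Since $P_n'^2$ is even, the $n$-th term contributes

$$\frac{w_n^2}{2}\int_0^1\frac{H_n^2\,dz}{1-z}=\frac{w_n^2}{2n(n+1)} .$$

Collecting the terms,

$$c=-\frac12+\frac12\sum_{n\ge1}\kappa^{2n-2}\left[\frac n{n+1}+2\kappa+\frac{n+1}{n}\kappa^2\right].$$

Summation gives (8), and (18) then proves part (i).

## V. The ground state

We now prove part (iii), with no assumption on the symmetry of the minimizer.

### A. Every solution has a small gap

A solution of (7) obeys $(\psi,\hat V\psi)=-\int2E|\psi|^2$. Combining this with (17) and $K_\tau\le2E+4\tau$, we get

$$\varepsilon\int E|\psi|^2\le2\tau\int|\psi|^2 .$$

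The region $E>4\tau/\varepsilon$ contributes at most half of the left side to the right side. The remaining region has measure $O(\tau)$, and $|\psi|\le1/2$ there. Hence

$$\int(|\xi|+\tau)|\psi|^2\lesssim\tau^2 .$$

We also have $\int v_Q^2(\mathbf p+\mathbf p')/(|\xi'|+\tau)\lesssim1/g$. The Cauchy–Schwarz inequality in (7) now gives $|\Delta|\lesssim\tau$. Inserting this bound into $\psi=\Delta/2E$ and using (A3) gives $\|\Delta\|\lesssim\tau$.

Thus (11) applies, and

$$\Delta=G\left[\Delta_F\ln\frac1{|\Delta_F|}\right]+O(\|\Delta\|^{5/4}).\tag{21}$$

We also need the energy. For any small $\Delta\in\mathcal B$ and $\psi=\Delta/2E$,

$$\begin{aligned}\mathcal E&=-\int\frac{(E-|\xi|)^2}{2E}+(\psi,\Delta+\hat V\psi)\\&=-\tfrac12\langle|\Delta_F|^2\rangle+(\psi,\Delta+\hat V\psi)+O(\|\Delta\|^{5/2}).\end{aligned}\tag{22}$$

The first line is an identity. For the second, the derivative of the integrand with respect to $|\Delta|$ is $|\Delta|^3/2E^3$. The Hölder bound therefore allows $\Delta$ to be replaced by $\Delta_F$ with the stated error.

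### B. The two-mode problem

For $\Delta=A+B\sin\varphi$, define

$$\mathcal F=\langle|\Delta|^2\ln|\Delta|\rangle-\tfrac12\langle|\Delta|^2\rangle-|A|^2\ln D_0-\tfrac12|B|^2\ln D_1 ,$$

with $A=0$ imposed if $D_0=0$.

The function $y\ln y$ is strictly convex. Averaging over $\varphi\to-\varphi$ shows that a minimizer has $\mathrm{Re}(\bar AB)=0$. Under this condition $\mathcal F$ is strictly convex in $(|A|^2,|B|^2)$. Its unique minimum is characterized by

$$\langle\ln|\Delta|\rangle\ge\ln D_0,\qquad 2\langle\sin^2\varphi\,\ln|\Delta|\rangle\ge\ln D_1 ,\tag{23}$$

with equality in the first if $A\ne0$ and in the second if $B\ne0$.

Parametrize $A=D(1-\rho)$ and $B=\pm2iD\sqrt\rho$. Then $|\Delta|=D|1-\rho e^{2i\varphi}|$, and the two averages in (23) equal $\ln D$ and $\ln D+\rho/2$. This gives the values of $D$ and $\rho$ in Theorem 1.

Call this minimizer $\Delta_*$. At any stationary point, $\mathcal F=-\langle|\Delta|^2\rangle/2$. In particular, $\min\mathcal F=-D^2(1+\rho^2)/2$.

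### C. A trial state

Let $e_0=1+O(g)$ and $e_1=\sin\varphi+O(g)$ be the eigenfunctions of $\Gamma$. Let $(c_0,c_1)$ be the amplitudes $(A,B)$ of $\Delta_*$, and omit any mode whose amplitude is zero. Take

$$\Delta=G\sum_j\frac{c_je_j}{\gamma_j},\qquad \psi=\frac{\Delta}{2E}.$$

Then $\Delta_F=\sum_jc_je_j$ and $\|\Delta\|\lesssim D$. Equations (11) and (18) give

$$\Delta+\hat V\psi=gS\chi+o(g^2D),\qquad \chi=-\sum_jc_je_j\ln\frac{|\Delta_F|}{D_j}.$$

Here $\|\chi\|_2\lesssim D$, because $D_j$ is comparable to $D$ whenever $c_j\neq0$. By the symmetry of the kernel,

$$(\psi,gS\chi)=\langle\overline{(\hat V\psi)_F}\,\chi\rangle=-\langle\bar\Delta_F\chi\rangle+O(gD^2).$$

The remainder is negligible because $\int|\psi|\lesssim D/g$. Substituting into (22), we obtain

$$\min\mathcal E\le\min\mathcal F+o(D^2).\tag{24}$$

### D. Identification of the minimizer

Let $\Delta$ belong to a global minimizer, and put $N^2=\langle|\Delta_F|^2\rangle$. Equations (22) and (24) imply $\|\Delta\|\gtrsim D$, so $\ln(1/\|\Delta\|)\lesssim1/g$. Equation (21) then gives $\|\Delta\|\lesssim N+g\|\Delta\|$, that is, $\|\Delta\|\lesssim N$. Consequently

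$$\min\mathcal E=-\tfrac12N^2(1+o(1)),\qquad N\gtrsim D,\qquad g\ln(1/N)\le1+O(g).\tag{25}$$

For $u=\Delta_F/N$, equation (21) reads

$$u=\ln(1/N)\,\Gamma u-\Gamma(u\ln|u|)\tag{26}$$

up to an exponentially small error.

On the orthogonal complement of $1$ and $\sin\varphi$, we have $\Gamma^{(0)}\le\kappa<1$. By (25) and (26), $u=u_0+u_1\sin\varphi+O(g)$ in $L^2$. Applying (26) once more makes this uniform in $\varphi$. If $\lambda\le1/2$, the same argument gives $u_0=O(g)$.

Apply to (26) the spectral projection $P_j$ of $\gamma_j$, omitting $j=0$ if $\lambda\le1/2$. It differs from the corresponding orthogonal projection by $O(g)$. Using (18),

$$\ln(N/D_j)\,P_ju+P_j(u\ln|u|)=o(1).\tag{27}$$

If $N/D_j\to\infty$, then $u_j\to0$. Since $\langle|u|^2\rangle=1$, this cannot happen for both modes. Thus $N$ is comparable to $D$.

Along any sequence $g\to0$, choose a subsequence on which $\Delta_F/D$ and $D_j/D$ converge, and work in units of $D$. By (27), the limit is a stationary point of $\mathcal F$, so its value of $\mathcal F$ is $-N^2/2$. By (24) and (25), this value is at most $\min\mathcal F$. The limit is therefore $\Delta_*$, up to phase and sign. This proves (9). ∎

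### E. Consequences

To leading order, the ground state has three forms:

| Range | Gap on the Fermi surface | Symmetry |
|---|---|---|
| $T_0\le e^{-1/2}T_1$ | $2e^{-1/2}D_1\sin\varphi$ | $d$ |
| $e^{-1/2}T_1<T_0<T_1$ | $D_0(1-\rho\pm2i\sqrt\rho\sin\varphi)$ | $d+ip$ |
| $T_0\ge T_1$ | $D_0$ | $p$ |

The first row gives $C=4e^{c-1/2}$, which is (2). It also confirms the ratio of critical temperature to gap obtained in Ref. [1].

For $b>-1$ we have $0<x_*<x_b$. The mixed phase then lies within $O(g)$ of $x_*$, and $\delta\propto p_F^2$ gives (4). For pure exchange, $x_*\approx1.11$ at $a=1$ and $x_*\approx0.81$ at $a=7$. A finite contact repulsion moves the transition but never removes it.

Restoring units,

$$\ln(T_0/Q^2)=-\frac1g\left(2x+\frac1\lambda\right)+O(1).$$

The derivative of the bracket with respect to $x$ is $1-\omega^2/\lambda^2$, and $\omega>1$. Thus the critical temperature has a minimum near $\delta_*$ and a maximum at still lower doping, where $\lambda=\omega$.

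## VI. Finite coupling: absence of collapse in the stable Néel state

We now prove Theorem 2. On functions of definite parity under $\mathbf p\to-\mathbf p$, the operator $\hat V$ is multiplication by $\pm W(\mathbf r)$ in coordinate space. The plus sign belongs to even functions.

Without the cutoff, Fourier transformation gives

$$W=\partial_1Z,\qquad Z=\frac{\eta s\,r_1}{ar_1^2+r_2^2},\qquad |Z|\le\frac{\eta}{2|r_2|}.\tag{28}$$

The cutoff preserves this bound. Indeed, $Q^2/(q^2+Q^2)$ is an average over $y>0$ of

$$e^{-yq^2}=e^{-y(q_1^2/a+q_2^2)}\,e^{-y(1-1/a)q_1^2}.$$

In the coordinates $(sr_1,r_2)$, $Z$ is a component of a planar Coulomb field and the first factor is an isotropic Gaussian smoothing. It multiplies $Z$ by $1-e^{-(ar_1^2+r_2^2)/4y}$. The second factor averages over $r_1$ at fixed $r_2$. Neither operation violates the bound in (28).

For $\psi$ odd in $r_2$, Hardy's inequality gives $\|\psi/r_2\|_2\le2\|\partial_2\psi\|_2$. Integrating by parts,

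$$|(\psi,\hat V\psi)|\le2\|Z\psi\|_2\|\partial_1\psi\|_2\le2\eta\|\partial_2\psi\|_2\|\partial_1\psi\|_2\le\eta\,(\psi,p^2\psi).\tag{29}$$

The constant is exactly the Stoner parameter. Collapse in this channel is therefore impossible for $\eta<1$.

Since $K_T\ge\max(|p^2-2\mu|,4T)$, we have $K_T\ge\eta p^2$ whenever $4T\ge2\mu\eta/(1-\eta)$. This proves the first inequality in (10).

In sector 0 we use the two-hole binding of Refs. [7,8], whose short proof we include. Without the cutoff and away from the origin,

$$W=\frac{U(\varphi)}{r^2},\qquad U=-\eta s\,\frac{d}{d\varphi}\,\frac{\sin\varphi\cos\varphi}{a\cos^2\varphi+\sin^2\varphi}.$$

The function $U$ is nonzero and has zero mean. Hence $-\partial_\varphi^2+U$ has a negative lowest eigenvalue $-\nu^2$. Its positive eigenfunction $\Phi$ is invariant under both reflections.

The function $R(\ln r)\Phi(\varphi)$ has energy proportional to $\int(R'^2-\nu^2R^2)\,d\ln r$. This is negative for a smooth, compactly supported $R$ that varies slowly enough. Dilating the function is equivalent to increasing $Q$. So for every $Q$ there is a normalized Schwartz function $\psi_0$ in sector 0 with

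$$(\psi_0,(p^2+\hat V)\psi_0)=-\epsilon_0<0 .$$

The inequality $K_T\le p^2+2\mu+4T$ proves the second part of (10).

At fixed concentration, the BCS energy is $\int p^2n+(\psi,\hat V\psi)$, where $n$ is the occupation number and $|\psi|^2=n(1-n)$. By (29), this energy is positive for every state odd in $p_2$. For the choice $n=y|\psi_0|^2$ and $\psi=\sqrt{y(1-n)}\,\psi_0$, it equals $-\epsilon_0y+O(y^2)$, which is negative for small $y$. ∎

## VII. Polarization of the hole liquid

FKS left open the renormalization of the spin wave by the holes. As in the theory of Gor'kov and Melik-Barkhudarov [13], it changes the prefactor even at weak coupling. We calculate it for pure static exchange with two pockets, for $a>1$, $Q/p_F\ge1/g$ and $x\to0$. This section uses ordinary diagrammatic perturbation theory. In contrast to the theorems above, we do not prove bounds on the higher orders.

We need the order $g^2$ in $\gamma_1$. Every spin-wave vertex flips the spin. This forbids the one-loop vertex corrections and the crossed diagram for a pair with opposite spins. Besides the ladder term (19), only the Fock self-energy and the polarization bubble remain. We again set $p_F=1$.

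**Self-energy.** It equals $\Sigma(\mathbf p)=g\int_{p'<1}v(\mathbf p-\mathbf p')$. Gauss's theorem and (20) give $\nabla\Sigma=g(p_1,-p_2)$ up to the Fermi surface. Thus $\beta_1\to\beta_1(1+g)$ and $\beta_2\to\beta_2(1-g)$.

To first order, the density of states is unchanged and $s\to s(1+g)$. Since $g=s\eta/(s+1)^2$, the shift of $\gamma_1$ is $-\kappa g^2$.

**Bubble.** Let $\theta_0$ be the angle of $\mathbf q$ before rescaling, so that $\tan\theta_0=s\tan\theta$. The two pockets couple with weights $\cos^2\theta_0$ and $\sin^2\theta_0$. For scattering on the first pocket, its own static Lindhard function is constant. Using the Lindhard function of the second pocket [3], we obtain

$$\delta v=\eta v\left[1-\sin^2\theta_0\;\mathrm{Re}\sqrt{1-y^2/\cos^2\alpha}\right],$$

where

$$y=\left(a^{-1}\cos^2\theta+a\sin^2\theta\right)^{-1/2},\qquad \alpha=\frac{\varphi-\varphi'}2 .$$

The shift of $\gamma_1$ is $-g\langle\delta v\,(\cos2\alpha-\cos2\theta)\rangle$, averaged over $\alpha$ and $\theta$. For $y<1$, the $\alpha$-average of the square root is $1-y$. With the weight $\cos^2\alpha$ it is $(1-y^2)/2$. The shift is therefore $\eta g(1+\mathcal R)$, with

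$$\mathcal R=s(s+1)^2\left\langle\frac{\sin^2\theta\cos^2\theta\,(1-y)_+\,(y-\cos2\theta)}{(\cos^2\theta+a\sin^2\theta)^2}\right\rangle .$$

The two effects together multiply $T_1$ and the prefactor (2) by

$$\exp\left[\frac{(s+1)^2}{s}(1+\mathcal R)-\kappa\right].\tag{30}$$

This factor tends to $e^4\approx55$ as $a\to1$. Polarization thus strongly enhances the pairing, as FKS expected.

## VIII. Conclusion

We have determined the weak-coupling ground state of the BCS problem of Ref. [1]. Above an exponentially small doping it has the FKS form, with the prefactor (2). Below that doping it passes through a $d+ip$ phase to a nodeless state. For pure exchange, the failure of $d$-wave pairing in the dilute limit extends to all $\eta<1$.

Several questions remain open.

1. The theorems concern the BCS functional for pairs within one pocket. They do not establish superconductivity of the full $t$-$J$ Hamiltonian, and the $T_j$ are mean-field temperatures.

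2. The constant multiplying $D_0$, and hence the one in (4), has not been calculated. Particle–hole corrections at finite $x$ have not been calculated either. They enter $\gamma_j$ at order $g^2$, so we expect them to change these constants but not $x_*$.

3. The parameters used in Ref. [1] for the pure $t$-$J$ model have $\eta>1$. Our results do not apply there, and pairing must be studied on a spiral background [3].

## Appendix. Proof of Lemma 1

**Small circles.** The bound $|\nabla v_Q|\lesssim1/q$ implies

$$|v_Q(\mathbf q+\mathbf d)-v_Q(\mathbf q)|\lesssim\min(1,d/q).$$

On a circle of radius $k$ we have $|\mathbf p+k\mathbf n'|\gtrsim k|\varphi'-\varphi_0|$, where $\varphi_0$ is the direction of $-\mathbf p$. The difference above therefore has angular $L^2$ norm $O((d/k)^{1/2})$. Its angular $L^1$ norm is $O((d/k)^{3/4})$. It follows that

$$\|S_k\chi\|\lesssim k^{-1/2}\|\chi\|_2\qquad(k\le4),\tag{A1}$$

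$$\|(S_k-S)\chi\|\lesssim|k-1|^{1/4}\sup|\chi|\qquad(1/2\le k\le4).\tag{A2}$$

For the Hölder part of (A2), use $\min(d,|k-1|)^{3/4}\le d^{1/2}|k-1|^{1/4}$. The weight in the norm is controlled by the factor $Q^2/(p^2+Q^2)$ in $v_Q$ and in its gradient.

Together with $\sup|\Delta_k-\Delta_F|\le|k-1|^{1/2}\|\Delta\|$ for $k\le2$, these estimates show that the part $k\le4$ of $M$ is uniformly bounded. The same part of $M_0$ is $O(g)$.

**Large circles.** For $k=p'>4$ we may replace $1/(k^2-1)$ by $1/k^2$, at the cost of a bounded operator. We then compare $v_Q(\mathbf p+\mathbf p')$ with the kernel of $M_0/g$, using the measure $dk/k$.

- For $2p<k<Q$, it differs from $v(\mathbf p')$ by $O(p/k+k^2/Q^2)$.
- For $k<\min(p/2,Q)$, it differs from $v_Q(\mathbf p)$ by $O\big((k/p)\,Q^2/(p^2+Q^2)\big)$.
- For $k>\max(2p,Q)$, it is $O(Q^2/k^2)$.
- For $Q<k<p/2$, it is $O(Q^2/p^2)$, while $|\Delta_k|\le\|\Delta\|Q/k$.
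- For $p/2\le k\le2p$, it is bounded and the region has bounded measure.

Each region contributes $O(\|\Delta\|/(1+p/Q))$. For $p\le2$ the gradient of the kernel is $O(1/k)$, which controls the Hölder seminorm. Hence $\|gM-M_0\|\lesssim g$.

Using (A1) and integrating $|v_Q|/k^2$ directly also gives

$$\|\hat V\psi\|\lesssim g\int_0^4k^{1/2}\sup|\psi_k|\,dk+g\ln Q\,\sup_{p>4}p^2|\psi| .\tag{A3}$$

**Remainders.** Put $m_\xi(\Delta)=\Delta/2E-\Delta/2|\xi|$. This function vanishes at $\Delta=0$. On the disk of radius $\|\Delta\|$ its Lipschitz constant is

$$O\left(|\xi|^{-1}\min(1,\|\Delta\|^2/\xi^2)\right).$$

The logarithm in (11) comes from

$$\int_{-1/2}^{1/2}\frac{d\xi}{2\sqrt{\xi^2+|\Delta_F|^2}}=\ln\frac1{|\Delta_F|}+O(|\Delta_F|^2).$$

Near the Fermi surface, the integrand of the remainder in (11) is $g$ times

$$S_k\left[m_\xi(\Delta_k)-m_\xi(\Delta_F)\right]+(S_k-S)\,m_\xi(\Delta_F).$$

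By (A1) and (A2), its integral is bounded by a constant times

$$\|\Delta\|\int|\xi|^{-3/4}\min(1,\|\Delta\|^2/\xi^2)\,d\xi\lesssim\|\Delta\|^{5/4}.$$

The region away from the Fermi surface contributes $O(\|\Delta\|^3)$.

For (12), use

$$\left|\frac1{K_T}-\frac1{2|\xi|}\right|\lesssim\frac{\min(1,T^2/\xi^2)}{|\xi|},\qquad \int_{-1/2}^{1/2}\frac{d\xi}{K_T}=L_T+O(e^{-1/2T}).$$

The same estimates give the remainder $O(T^{1/4}\|\Delta\|)$. ∎
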